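\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vphi}{\varphi}
\newcommand{\ovt}{\mathbin{\bar\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
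\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A Kurosh theorem for subalgebras of free product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of the Kurosh subgroup theorem for a free product $(M,\vphi)=(M_1,\vphi_1)*(M_2,\vphi_2)$. A subalgebra with $\vphi$-preserving expectation comes from a covering of the free product if and only if it is graded by words. For generic states on type $\mathrm{III}_1$ factors such as the hyperfinite one, every such subalgebra is graded. For free Araki--Woods factors with Kronecker spectrum we also determine all finite index bimodules, with no assumption of compatibility with the state. Finally, we show that these factors have an index two subfactor which is not a free product in any way.
\end{abstract}

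\maketitle

\section*{Introduction}

The Kurosh theorem describes every subgroup of a free product of groups $G_1*G_2$. A subgroup is the fundamental group of a covering graph of groups, whose vertex groups are subgroups of $G_1$ and $G_2$ and whose edge groups are trivial. Collapsing a maximal tree then splits the subgroup as a free product. Far less is known for a free product
\[
(M,\vphi)=(M_1,\vphi_1)*(M_2,\vphi_2)
\]
of von Neumann algebras with faithful normal states. The center and type of $M$ were found by Ueda \cite{Ued11a}. The theorems of Kurosh type in \cite{Oza06,IPP08,HU16} show that a sufficiently rigid subalgebra, such as a non-amenable non-prime subfactor, has a corner that can be conjugated into $M_1$ or $M_2$. Garcia Guinto, Giritlioglu, Kumar, Lee, and Nelson \cite{GGKLN26} recently drew attention to the general problem of understanding the subalgebras of $M$. They computed the relative commutants of the diffuse summands of the subalgebras $N_1*N_2$ and of the centralizer $M^\vphi$. In this article we describe \emph{all} subalgebras with $\vphi$-preserving expectation, for generic states on a large class of type $\mathrm{III}_1$ factors.

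Call $N\leq M$ \emph{$\vphi$-invariant} if it admits a $\vphi$-preserving normal conditional expectation. A \emph{covering} of the free product consists of:
\begin{itemize}
\item a Hilbert space $K=\bigoplus_{v\in V}K_v$, with coordinate projections $p_v$ generating the algebra $D\cong\ell^\infty(V)$;
\item a faithful normal state $\omega$ on $B(K)$ whose centralizer contains $D$;
\item $(\omega\otimes\vphi_i)$-invariant subalgebras $D\otimes1\leq Q_i\leq B(K)\ovt M_i$ with $(\id\otimes\vphi_i)(Q_i)=D$, for $i=1,2$.
\end{itemize}
The algebras $Q_1$ and $Q_2$ are then free over $D$ with respect to $\id\otimes\vphi$, so $Q_1\vee Q_2=Q_1*_DQ_2$. The covering is \emph{pointed} if we are given $o\in V$ with $K_o=\C$. A pointed covering determines a subalgebra $N\leq M$ by
\[
p_o\otimes N=p_o\,(Q_1*_DQ_2)\,p_o .
\]
The subalgebras $N_1*N_2$ of \cite{GGKLN26} are the case $K=\C$. A subgroup $G_0\leq G=G_1*G_2$ corresponds to $K=\ell^2(G/G_0)$. The fixed points of a compact group $G$ acting on both $(M_i,\vphi_i)$ are obtained by letting the $K_v$ be the irreducible representations of $G$ and $Q_i=(B(K)\ovt M_i)^G$.

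The space $L^2(M,\vphi)$ is a direct sum indexed by the alternating words in $\{1,2\}$. We call a $\vphi$-invariant subalgebra \emph{graded} if its Jones projection respects this decomposition. Our first result holds for arbitrary states, including traces.

\begin{thmalpha}[Theorem~\ref{thm:graded}]\label{A}
A subalgebra of $(M_1,\vphi_1)*(M_2,\vphi_2)$ comes from a pointed covering if and only if it is graded.
\end{thmalpha}

\noindent The covering is built from the von Neumann algebra generated by $N$ and the word projections. Its construction is an operator version of the core graph of Stallings \cite{Sta83}, and the resulting algebras are relatives of the graph algebras in \cite{GJS11,HN20}.

The modular flow can force every invariant subalgebra to be graded. Suppose $M_1,M_2\neq\C$, and let $\mu_i$ be the maximal spectral type of $\log\Delta_{\vphi_i}$ on $L^2(M_i,\vphi_i)\ominus\C$. We say $\vphi_1$ and $\vphi_2$ are \emph{spectrally independent} if the measures $\mu_1^{*k}*\mu_2^{*l}$, $k,l\geq0$, are pairwise singular.

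\begin{thmalpha}[Theorems~\ref{thm:independent} and \ref{thm:generic}]\label{B}
If $\vphi_1$ and $\vphi_2$ are spectrally independent, then the $\vphi$-invariant subalgebras of $M$ are exactly those which come from pointed coverings. If $M_1$ and $M_2$ are type $\mathrm{III}_1$ factors, each admitting an almost periodic state with factorial centralizer, then the spectrally independent pairs form a dense $G_\delta$ set of pairs of faithful normal states.
\end{thmalpha}

\noindent The second statement applies to the hyperfinite factor $R_\infty$ and to $P\ovt R_\infty$ for every $\mathrm{II}_1$ factor $P$. It is modeled on Stepin's theorem for generic transformations \cite{Ste87}, and for these factors it refines the genericity of ergodic states due to Marrakchi and Vaes \cite{MV24}.

For subfactors of finite index one wants to drop the compatibility with $\vphi$. We achieve this for a family of Shlyakhtenko's free Araki--Woods factors \cite{Shl97}, the type $\mathrm{III}$ counterparts of the free group factors. A compact set $\Lambda\subset(0,\infty)$ is \emph{Kronecker} if every continuous function $\Lambda\to\T$ is a uniform limit of characters $s\mapsto e^{its}$. Kronecker Cantor sets exist \cite[Section 5.2]{Rud62}. Fix an atomless probability measure $m$ on such a set. The associated free Araki--Woods factor $(M,\vphi)$ is generated by generalized circular elements $c(\xi)$, $\xi\in L^2(\Lambda,m)$, with $\sigma^\vphi_t(c(\xi))=c(e^{its}\xi)$. Every Borel set $S\subset\Lambda$ gives a free decomposition $M=M_S*M_{\Lambda\setminus S}$.

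\begin{thmalpha}[Theorem~\ref{thm:FAW}]\label{C}
Let $(M,\vphi)$ be the free Araki--Woods factor of $(\Lambda,m)$, written as $M_S*M_{\Lambda\setminus S}$.
\begin{enumerate}[label=(\alph*)]
\item Every $\vphi$-invariant subalgebra comes from a pointed covering.
\item Up to unitary equivalence, the finite index endomorphisms of $M$ are exactly the maps
\[
\gamma_u\colon M\to\Mat_n\otimes M\cong M,\qquad \gamma_u(c(\xi))=\sum_{a,b}e_{ab}\otimes c(u_{ab}\xi),
\]
with $u\colon\Lambda\to U(n)$ measurable. Composition corresponds to the pointwise tensor product, and the intertwiners from $\gamma_u$ to $\gamma_{u'}$ are the scalar matrices $T$ with $Tu=u'T$ almost everywhere.
\item Every finite index subfactor of $M$ is isomorphic to $Q_1*_DQ_2$ for a covering with $\dim K<\infty$. If the subfactor is irreducible, its index is an integer.
\end{enumerate}
\end{thmalpha}

\noindent By (b), each finite index bimodule of $M$ generates the representation category of a compact Lie group. In contrast, $L(\mathbb F_\infty)$ realizes every standard invariant \cite{PS03}. Computations of all finite index bimodules of a factor go back to Vaes \cite{Vae09}, who used property (T). Here the only source of rigidity is the modular flow.

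There remains the last step of the Kurosh theorem, the collapse of a maximal tree. For groups it shows that a finite index subgroup of a non-trivial free product is again a non-trivial free product, or is infinite cyclic. For von Neumann algebras this fails, so coverings cannot be replaced by free products in the theorems above.

\begin{thmalpha}[Theorem~\ref{thm:indecomposable}]\label{D}
Let $M$ be as in Theorem~\ref{C}, and let $N$ be the fixed point algebra of the automorphism $c(\xi)\mapsto-c(\xi)$. Then $N$ is a subfactor of index two which is not isomorphic to any free product $(N_1,\psi_1)*(N_2,\psi_2)$ with $N_1,N_2\neq\C$ and $\psi_1,\psi_2$ faithful normal states.
\end{thmalpha}

\noindent The closest earlier result we know is due to Houdayer and Trom \cite{HT21}. Building on \cite{HSV19}, they found strongly solid Bogoljubov crossed products which are not free Araki--Woods factors.

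Theorems~\ref{B}--\ref{D} are type $\mathrm{III}$ phenomena. For traces there are subalgebras which are not graded, and we do not decide whether every non-amenable subfactor of $L(\mathbb F_2)$ is a free group factor (see Remark~\ref{rem:tracial}).

\section{Preliminaries}

All von Neumann algebras have separable predual, and $N\leq M$ denotes a unital von Neumann subalgebra. By Takesaki's theorem \cite[Theorem IX.4.2]{Tak03}, $N$ is $\vphi$-invariant if and only if it is globally invariant under $\sigma^\vphi$. In that case $N=\{x\in M\colon x\Omega\in e_NL^2(M,\vphi)\}$, where $\Omega$ is the cyclic vector and $e_N$ is the Jones projection. We write $\Delta$ and $J$ for the modular operator and conjugation of $\vphi$, and $|\xi\rangle\langle\eta|$ for the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$.

Let $(M,\vphi)=(M_1,\vphi_1)*(M_2,\vphi_2)$ and $H=L^2(M,\vphi)$. A \emph{word} is a possibly empty alternating string $w=i_1\cdots i_n$ in $\{1,2\}$. We write $|w|=n$ for its length, $\bar w$ for its reversal, and $w_{\leq j}$, $w_{<j}$, $w_{>j}$, $w_{\geq j}$ for its initial and final segments. Then
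\[
H=\bigoplus_wH_w,\qquad H_w=(L^2(M_{i_1})\ominus\C)\otimes\cdots\otimes(L^2(M_{i_n})\ominus\C).
\]
Let $P_w$ be the projection onto $H_w$, and let $M(w)=\{x\in M\colon x\Omega\in H_w\}$. An \emph{elementary} element of $M(w)$ is a product $a_1\cdots a_n$ with $a_j\in M_{i_j}\cap\ker\vphi$.

For $i\in\{1,2\}$, let $f_i$ be the sum of the $P_u$ over all words $u$ that do not end in $i$. Concatenation identifies
\begin{equation}\label{eq:split}
H=f_iH\otimes L^2(M_i),\qquad\text{and then}\qquad M\subset B(f_iH)\ovt M_i .
\end{equation}
Under this identification $P_u\otimes1=P_u+P_{ui}$. Let $E_i=\id\otimes\vphi_i$, so that $E_i(c)=f_icf_i$ for $c\in B(f_iH)\ovt M_i$. For $x\in M(w)$ we set
\[
A_j(x)=P_{w_{\leq j}}\,x\,P_{\overline{w_{>j}}}\quad(0\leq j\leq n),\qquad
C_j(x)=(P_{w_{<j}}\otimes1)\,x\,(P_{\overline{w_{>j}}}\otimes1)\quad(1\leq j\leq n),
\]
where $C_j(x)$ refers to \eqref{eq:split} with $i=i_j$. These operators, and part (a) below, come from the work of Ricard and Xu \cite{RX06}.

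\begin{lem}\label{lem:words}
Let $w=i_1\cdots i_n$ be a word.
\begin{enumerate}[label=(\alph*)]
\item There is a normal linear map $M\ni x\mapsto x_w\in M(w)$ with $x_w\Omega=P_wx\Omega$. Each element of $M(w)$ is a $*$-strong limit of a bounded net of sums of elementary elements.
\item Let $x\in M(w)$. Then $P_uxP_{u'}=0$ if $|u|+|u'|<n$, and
\[
x-E_i(x)\otimes1=\sum_{j\colon i_j=i}C_j(x).
\]
Moreover $C_j(x)^*=C_{n+1-j}(x^*)$, $\ f_{i_j}C_j(x)=A_{j-1}(x)$, and $C_j(x)f_{i_j}=A_j(x)$.
\item The weight $\Psi=\Tr(\Delta\,\cdot\,)$ on $B(H)$ satisfies $\Psi(A_j(x)^*A_j(x))\leq\|x\Omega\|^2$ for $x\in M(w)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $n\geq1$. For elementary $x=a_1\cdots a_n$, letting the letters act one at a time gives
\[
A_j(x)=|a_1\cdots a_j\Omega\rangle\langle a_n^*\cdots a_{j+1}^*\Omega|,\qquad
C_j(x)=|a_1\cdots a_{j-1}\Omega\rangle\langle a_n^*\cdots a_{j+1}^*\Omega|\otimes a_j .
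\]
It also gives the identities in (b) and the formula
\[
x=\ell(P_wx\Omega)+\ell(P_{\bar w}x^*\Omega)^*+\sum_{j=1}^{n-1}P_{w_{\leq j}}xP_{\overline{w_{>j}}}
+\sum_{j=1}^n\Big(P_{w_{\leq j}}\big(x-E_{i_j}(x)\otimes1\big)P_{\overline{w_{\geq j}}}\Big)^{\sim}.
\]
Here $\ell(\xi)$ concatenates $\xi$ on the left when the result is alternating and is zero otherwise, and $T^\sim$ lets $T$ act on the initial segment of every word beginning with $\overline{w_{\geq j}}$. The right side is a normal linear function of an arbitrary $x\in M$, and it vanishes on elementary elements of $M(w')$ for $w'\neq w$. This defines $x_w$. The approximation statement follows from Kaplansky's theorem and convexity, and (b) follows by approximation.

For (c), write an elementary $x$ as $ab$ with $a=a_1\cdots a_j$. Then $A_j(x)\Delta^{1/2}\subset|a\Omega\rangle\langle Jb\Omega|$. So $x\Omega\mapsto A_j(x)\Delta^{1/2}$ is isometric for the Hilbert--Schmidt norm on sums of elementary elements. Now use the lower semicontinuity of $\Psi$.
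\end{proof}

A $\vphi$-invariant subalgebra $N$ is graded when $e_N$ commutes with every $P_w$. Equivalently, $x_w\in N$ for all $x\in N$ and all $w$. In this case the spaces $N(w)=N\cap M(w)$ span a $\sigma^\vphi$-invariant $*$-algebra which is dense in $L^2(N)$, and hence is weakly dense in $N$.

\section{Graded subalgebras}

Fix a graded subalgebra $N\leq M$, and define von Neumann algebras on $H$ by
\[
\cA=\big(N\cup\{P_w\}_w\big)'',\qquad \cA_i=\big(N\cup\{P_u\otimes1\colon u\text{ does not end in }i\}\big)''\subset B(f_iH)\ovt M_i .
\]
Note that $\cA$ is generated by $\cA_i$ and $f_i$, and that $e_N\in\cA'$. The algebra $\cA$ will supply the edges of the covering, and the $\cA_i$ will supply its vertices. The main point is the following commuting square.

\begin{prop}\label{prop:square}
One has $E_i(\cA_i)\otimes1\subset\cA_i$ and $E_i(\cA_i)=f_i\cA f_i$. Moreover, $\cA_i$ is generated by $E_i(\cA_i)\otimes1$ and the operators $C_j(x)$ with $x\in N(w)$ and $i_j=i$.
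\end{prop}
\begin{proof}
Write $E=E_i$ and $c^\circ=c-E(c)\otimes1$, and let $u,u'$ range over words not ending in $i$. Let $\cC$ be the span of the operators $C_j(x)$ in the statement. Let $\cB$ be the $*$-algebra generated by all $P_uE(y)P_{u'}$, where $y\in N(w)$ for some $w$. We claim that $\cB\otimes1+\cC$ is a $*$-algebra. It is self-adjoint by Lemma~\ref{lem:words}.

Take $y\in N(w')$ and $x\in N(w)$, with $|w'|=l$ and $|w|=n$. Since $N$ is graded, each block
\[
(P_u\otimes1)(yx)^\circ(P_{u'}\otimes1)=C_{|u|+1}\big((yx)_{u\,i\,\overline{u'}}\big)
\]
lies in $\cC$. On the other hand,
\[
(yx)^\circ=\sum_j(E(y)\otimes1)C_j(x)+\sum_{k,j}\big(C_k(y)C_j(x)\big)^\circ+\sum_kC_k(y)(E(x)\otimes1).
\]
We determine which terms can have a non-zero $(u,u')$ block.
\begin{itemize}
\item In the first sum, $|u'|=n-j$ and $|u|+j-1\geq l$. So $|u|-|u'|>l-n$.
\item In the second sum, $|u|=k-1$, $|u'|=n-j$, and $l-k=j-1$. So $|u|-|u'|=l-n$.
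\item In the third sum, $|u|=k-1$ and $l-k+|u'|\geq n$. So $|u|-|u'|<l-n$.
\end{itemize}
In each case $(u,u')$ determines the summation indices, so at most one term contributes to each block. Thus every block of every term lies in $\cC$. This shows that $(\cB\otimes1)\cC\subset\cC$ and $(\cC\cC)^\circ\subset\cC$. Finally,
\[
E\big(C_k(y)C_j(x)\big)=P_{w'_{<k}}\big(E(yx)-E(y)E(x)\big)P_{\overline{w_{>j}}}\in\cB,
\]
and the claim follows.

We have $\cC\subset\cA_i$ by definition, and then $\cB\otimes1\subset\cA_i$ by Lemma~\ref{lem:words}(b). Conversely, $\cB\otimes1+\cC$ contains each $P_u\otimes1$ and each block of each $x\in N(w)$. So it is weakly dense in $\cA_i$, and $E(\cA_i)=\cB''$. This gives the first and last assertions. Since $f_icf_i=(E(c)\otimes1)f_i$ for $c\in\cA_i$, the span of $\cA_i$ and $\cA_if_i\cA_i$ is a weakly dense $*$-subalgebra of $\cA$. Compressing it by $f_i$ gives $f_i\cA f_i=E(\cA_i)$.
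\end{proof}

For $c\in\cA_i$, let $\hat c$ denote the same element regarded in $f_iB(H)f_i\ovt M_i\subset B(H)\ovt M$. Let $\cQ_i\leq B(H)\ovt M_i$ be generated by $\cA\otimes1$ and the $\hat c$, and put $e=P_\emptyset$.

\begin{prop}\label{prop:corner}
One has $(\id\otimes\vphi_i)(\cQ_i)=\cA$, and $\cQ_i$ is invariant under $\Ad\Delta^{it}\otimes\sigma_t^{\vphi_i}$. Furthermore,
\[
(e\otimes1)(\cQ_1\vee\cQ_2)(e\otimes1)=e\otimes N .
\]
\end{prop}
\begin{proof}
For $c,c'\in\cA_i$ and $a\in\cA$, we have $\hat c(a\otimes1)\hat c'=\hat d$ with $d=c(f_iaf_i\otimes1)c'$, and $d\in\cA_i$ by Proposition~\ref{prop:square}. Hence $\cQ_i$ is the weakly closed span of $\cA\otimes1$ and the elements $(a\otimes1)\hat c(a'\otimes1)$ with $c\in\cA_i\cap\ker E_i$. This gives the first assertion. The second holds because $\Delta^{it}$ normalizes $\cA$ and $\cA_i$, and equals $\Delta^{it}f_i\otimes\Delta_{\vphi_i}^{it}$ under \eqref{eq:split}. Therefore the corner in the statement is $e\otimes\widetilde N$ for a $\vphi$-invariant $\widetilde N\leq M$.

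The algebra $\cQ_1\vee\cQ_2$ is the weakly closed span of the operators
\[
T=(b_0\otimes1)\hat c_1(b_1\otimes1)\cdots\hat c_n(b_n\otimes1),
\]
where $w=i_1\cdots i_n$ is a word, $b_j\in\cA$, and $c_j\in\cA_{i_j}\cap\ker E_{i_j}$. Write $(e\otimes1)T(e\otimes1)=e\otimes t$. Define operators on $H$ recursively by
\[
a_0=eb_0,\qquad a_j=(a_{j-1}f_{i_j}\otimes1)\,c_j\,f_{i_j}b_j .
\]
By induction $a_j\in P_{w_{\leq j}}\cA$. Indeed, $a_{j-1}f_{i_j}$ then lies in $f_{i_j}\cA f_{i_j}$, so Proposition~\ref{prop:square} gives $a_{j-1}f_{i_j}\otimes1\in\cA_{i_j}$. We claim that
\begin{equation}\label{eq:emit}
t\Omega=a_n\Omega .
\end{equation}
Both sides make sense for arbitrary $c_j\in\ker E_{i_j}$ and are separately normal in these variables. For $c_j=d_j\otimes m_j$ with $\vphi(m_j)=0$, both equal $\langle b_0d_1b_1\cdots d_nb_n\Omega,\Omega\rangle\,m_1\cdots m_n\Omega$. This proves \eqref{eq:emit}. As $e_N$ commutes with $\cA$, we get $t\Omega\in e_NH$. So $\widetilde N\subset N$.

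Conversely, let $x\in N(w)$ with $n\geq1$. Put $A_j=A_j(x)$ and $C_j=C_j(x)$, and let $s_j$ be the range projection of $A_j$. The operator $Y=((f_{i_j}-s_{j-1})\otimes1)C_j$ satisfies $f_{i_j}Y=(1-s_{j-1})A_{j-1}=0$. So $E_{i_j}(YY^*)=0$, and by faithfulness
\begin{equation}\label{eq:support}
(s_{j-1}\otimes1)C_j=C_j .
\end{equation}
Now take $c_j=C_j$, $b_0=b_n=1$, and $b_j=A_j^*(A_jA_j^*+\varepsilon_j)^{-1}$ for $0<j<n$. Then $a_1=A_1b_1$. Let $\varepsilon_1,\ldots,\varepsilon_{n-1}$ tend to $0$ in this order. At the $j$th step $a_j=A_jb_j$ tends strongly to $s_j$, so $a_{j+1}$ tends to $A_{j+1}b_{j+1}$ by \eqref{eq:support}. In the end $a_n\Omega$ tends to $A_n\Omega=x\Omega$. By \eqref{eq:emit}, $x\Omega\in L^2(\widetilde N)$, and so $x\in\widetilde N$.
\end{proof}

It remains to replace $\cA$ by an atomic abelian algebra.

\begin{thm}[Theorem~\ref{A}]\label{thm:graded}
A subalgebra $N\leq M$ comes from a pointed covering if and only if it is graded.
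\end{thm}
\begin{proof}
Suppose $N$ comes from a pointed covering. It is $\vphi$-invariant because $\sigma^\omega$ fixes $p_o$. It is densely spanned by $1$ and the compressions of alternating products of elements of $Q_i\cap\ker(\id\otimes\vphi_i)$. Each of these lies in some $M(w)$, so $N$ is graded.

Now suppose $N$ is graded. The modular group $\Ad\Delta^{it}$ of $\Psi$ preserves $\cA$. So the left ideal $\{a\in\cA\colon\Psi(a^*a)<\infty\}$ is stable under this group and under right multiplication by the analytic elements of $\cA$. Its weak closure is therefore $\cA z$ for a central projection $z\in\cA$ commuting with $\Delta$. By Lemma~\ref{lem:words}(c), $\cA z$ contains $e$ and every $A_j(x)$ with $x\in N(w)$. By \eqref{eq:support}, applied to $x$ and to $x^*$, each $\widehat{C_j(x)}$ is supported under $z\otimes1$ on both sides. These elements and $\cA\otimes1$ generate $\cQ_i$, so $z\otimes1$ commutes with $\cQ_1$ and $\cQ_2$.

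Since $\Psi$ is semifinite on $\cA z$, Takesaki's theorem gives a $\Psi$-preserving faithful normal conditional expectation $B(zH)\to\cA z$. The range of such an expectation is a direct sum of type $\mathrm I$ factors \cite{Tom59}. Thus
\[
zH=\bigoplus_{v\in V}L_v\otimes K_v,\qquad \cA z=\bigoplus_{v\in V}B(L_v)\otimes1,
\]
and on the $v$th summand the expectation is $\id\otimes\Tr(h_v\,\cdot\,)$ for a non-singular density operator $h_v$. As it preserves $\Psi$, we have $\Delta z=\bigoplus_v\Delta_v\otimes h_v$ for some positive non-singular operators $\Delta_v$. The unitaries $\bigoplus_v\Delta_v^{it}\otimes1$ lie in $\cA z$. Hence $(z\otimes1)\cQ_i$ is invariant under $\Ad\big(\bigoplus_v1\otimes h_v^{it}\big)\otimes\sigma_t^{\vphi_i}$.

The projection $e$ has rank one, so it lies in a summand $o\in V$ with $K_o=\C$. Choose rank one projections $r_v\in B(L_v)$ with $r_o=e$, and put
\[
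r=\bigoplus_vr_v\otimes1,\qquad K=rH=\bigoplus_vK_v,\qquad Q_i=(r\otimes1)\cQ_i(r\otimes1).
\]
Then $r\cA r=D$ and $(\id\otimes\vphi_i)(Q_i)=D$. Let $\omega$ have density $\bigoplus_v\lambda_vh_v$, where $\lambda_v>0$ and $\sum_v\lambda_v=1$. By the previous paragraph, $Q_i$ is $(\omega\otimes\vphi_i)$-invariant. Since $r$ has central support $z$ in the common subalgebra $\cA$, we have $Q_1\vee Q_2=(r\otimes1)(\cQ_1\vee\cQ_2)(r\otimes1)$. Proposition~\ref{prop:corner} shows that this pointed covering determines $N$.
\end{proof}

\begin{rem}\label{rem:tracial}
If $\vphi$ is a trace, then $\Delta=1$ and the proof gives $\dim K_v<\infty$ for all $v$. In this case not every subalgebra is graded. For non-zero centered self-adjoint $a_i\in M_i$, the abelian algebra generated by $a_1+a_2$ cannot contain both $a_1$ and $a_2$. So Theorem~\ref{B} needs some hypothesis on the states.\hfill$\blacksquare$
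\end{rem}

\section{Subalgebras for generic states}

\begin{thm}[Theorem~\ref{B}, first part]\label{thm:independent}
If $\vphi_1$ and $\vphi_2$ are spectrally independent, then every $\vphi$-invariant subalgebra $N\leq M$ is graded, and hence comes from a pointed covering.
\end{thm}
\begin{proof}
If $w$ has $k$ ones and $l$ twos, then $\log\Delta$ has spectral type $\mu_1^{*k}*\mu_2^{*l}$ on $H_w$. So the sum of the $P_w$ with given $(k,l)$ is a spectral projection of $\Delta$, and it commutes with $e_N$. Thus $N$ is stable under $x\mapsto x_w$ when $|w|$ is odd, and under $x\mapsto x_w+x_{\bar w}$ when $|w|$ is even. Fix a non-empty word $w$ of even length and $x=x_w+x_{\bar w}\in N$. We must show that $x_w\in N$.

Suppose first that there is a non-zero $y\in N\cap M(u)$ with $|u|$ odd. Then $u$ begins and ends with the same letter $i$. Exchanging $w$ and $\bar w$ if necessary, we may assume $w$ does not begin with $i$. The component of $yx$ of length $|u|+|w|$ is $yx_w$, so $yx_w\in N$. Apart from its scalar term, $y^*y$ only involves words that begin and end with $i$. So the component of $y^*yx_w\in N$ of length $|w|$ is $\vphi(y^*y)x_w$, and $x_w\in N$.

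Now suppose that no element of $N$ has a non-zero component of odd length. Let $x'=x'_w+x'_{\bar w}\in N$. In $x^*x'$, the two cross terms have even length. The non-scalar components of $x_w^*x'_w$ and of $x_{\bar w}^*x'_{\bar w}$ have odd length and begin with different letters. Hence both products are scalars. Applying this to $x$ and to $x^*$ shows that $x_w$ is a multiple of a unitary. Taking $x'=\sigma_t^\vphi(x)$ then gives $\sigma^\vphi_t(x_w)\in\C x_w$. But each $\mu_i$ is atomless, since otherwise the symmetry of its measure class would give $\mu_i*\mu_i$ an atom at $0$. So $\Delta$ has no eigenvectors in $H_w$, and $x_w=0$.
\end{proof}

\begin{rem}
In this situation, let $N_i\leq M_i$ be non-trivial $\vphi_i$-invariant subalgebras. Their states are ergodic, so they are diffuse, and $N_1*N_2$ is irreducible in $M$ by \cite[Theorem A]{GGKLN26}. It therefore admits only one normal conditional expectation. It follows that every intermediate subalgebra $N_1*N_2\leq N\leq M$ with a faithful normal expectation is $\vphi$-invariant. So all of these intermediate subalgebras come from pointed coverings.\hfill$\blacksquare$
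\end{rem}

To prove genericity we need a form of Popa's local quantization principle.

\begin{lem}\label{lem:partition}
Let $\psi$ be an almost periodic state on a type $\mathrm{III}$ factor $P$ such that $P^\psi$ is a factor. Let $F\subset\ker\psi$ be finite and $\delta>0$. Then there is a finite partition of unity by projections $p_a\in P^\psi$ with $\psi(p_a)<\delta$ and $\|\sum_ap_axp_a\|_\psi<\delta$ for all $x\in F$.
\end{lem}
\begin{proof}
By \cite{Con72}, $P^\psi$ is irreducible in $P$, and so it is a $\mathrm{II}_1$ factor. By \cite{Pop81}, an irreducible semifinite subfactor with expectation contains a subalgebra $A$ which is maximal abelian in the ambient factor. Let $(e_a)_{a\in\Z/n}$ run through an increasing sequence of partitions generating $A$, with $\psi(e_a)=1/n$. For $x\in F$, both $d=\sum_ae_axe_a$ and $d_0=\sum_an\psi(e_ax)e_a$ converge to $E_A(x)$ in $\|\cdot\|_\psi$.

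Extend $(e_a)$ to matrix units in $P^\psi$. For $\zeta\in\T^n$, let $p_a$ be the minimal spectral projections of $v=\sum_a\zeta_{a+1}\bar\zeta_ae_{a+1,a}$. Then $\psi(p_a)=1/n$, and $\Phi(y)=\sum_ap_ayp_a=\frac1n\sum_kv^kyv^{-k}$ is a contraction for $\|\cdot\|_\psi$ with $\Phi(d_0)=\psi(x)=0$. For $a\neq b$, the $n$ terms in the $(a,b)$ entry of $\Phi(x-d)$ carry distinct characters of $\T^n$. So the average of $\|\Phi(x-d)\|_\psi^2$ over $\zeta$ is $\frac1n\|x-d\|_\psi^2$. A large $n$ and a suitable $\zeta$ give the result.
\end{proof}

\begin{thm}[Theorem~\ref{B}, second part]\label{thm:generic}
Let $M_1$ and $M_2$ be type $\mathrm{III}_1$ factors, each admitting an almost periodic state with factorial centralizer. Then the spectrally independent pairs form a dense $G_\delta$ subset of the Polish space of pairs of faithful normal states, with the norm topology.
\end{thm}
\begin{proof}
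Fix a $*$-strongly dense sequence $(x_n)_{n\geq1}$ in the unit ball of $M_i$. For a faithful normal state $\psi$ on $M_i$, let $\mu_\psi$ be the sum, with weights $2^{-n}$, of the spectral measures of the vectors $x_n-\psi(x_n)$ for $\log\Delta_\psi$. It represents the maximal spectral type on $L^2(M_i,\psi)\ominus\C$ and has mass at most $1$. It depends weakly continuously on $\psi$, because $\Delta_\psi^{it}$ depends strongly continuously on $\psi$ in the standard form \cite[Section IX.1]{Tak03}. For finite measures $\nu,\nu'$ on $\R$,
\[
\|\nu\wedge\nu'\|=\inf\Big\{\int f\,d\nu+\int(1-f)\,d\nu'\colon f\in C(\R,[0,1])\Big\}.
\]
So for $(k,l)\neq(k',l')$ and $\varepsilon>0$, the condition
\begin{equation}\label{eq:open}
\big\|(\mu_{\psi_1}^{*k}*\mu_{\psi_2}^{*l})\wedge(\mu_{\psi_1}^{*k'}*\mu_{\psi_2}^{*l'})\big\|<\varepsilon
\end{equation}
is open. By Baire's theorem it suffices to show that it is dense.

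On a type $\mathrm{III}_1$ factor, the unitary orbit of any faithful normal state is dense \cite{CS78}. So it is enough to approximate a pair $(\vphi_1,\vphi_2)$ of almost periodic states with factorial centralizers. For a partition $(p_a)$ in $M_i^{\vphi_i}$ and small real numbers $h_{i,a}$, let $\psi_i$ be the normalization of $\vphi_i(e^{h_i}\,\cdot\,)$, where $h_i=\sum_ah_{i,a}p_a$. Let $\Gamma\subset\R$ be the rational span of the eigenvalues of $\log\Delta_{\vphi_1}$ and $\log\Delta_{\vphi_2}$. Then $\mu_{\psi_i}$ is a sum over pairs $(a,b)$ of measures carried by $h_{i,a}-h_{i,b}+\Gamma$, with masses
\[
m_{ab}=\sum_n2^{-n}\|p_a(x_n-\psi_i(x_n))p_b\|_{\psi_i}^2 .
\]
Fix $\delta>0$. By Lemma~\ref{lem:partition} and normality, we can choose the partition so that $\sum_am_{aa}$, each row sum, and each column sum of $(m_{ab})$ is less than $\delta$ when $h_i=0$. The same then holds for all small $h_i$.

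It follows that, up to a mass of at most $5(k^2+l^2)\delta$, the measure $\mu_{\psi_1}^{*k}*\mu_{\psi_2}^{*l}$ is carried by the cosets of $\Gamma$ given by signed sums of $2k$ distinct numbers $h_{1,a}$ and $2l$ distinct numbers $h_{2,a}$. As $\Gamma$ is countable, we can take all the $h_{i,a}$ rationally independent modulo $\Gamma$. Then these cosets for $(k,l)$ are disjoint from those for $(k',l')$. So \eqref{eq:open} holds once $\delta$ is small.
\end{proof}

\section{Subfactors of free Araki--Woods factors}

Fix a compact Kronecker set $\Lambda\subset(0,\infty)$ and an atomless probability measure $m$ on it. Let $\cH=L^2(\Lambda)\oplus\overline{L^2(\Lambda)}$. The factor $M$ acts on the full Fock space $\bigoplus_n\cH^{\otimes n}$ and is generated by
\[
c(\xi)=\ell(\xi)+\ell\big(\overline{e^{s/2}\xi}\big)^*,\qquad\xi\in L^2(\Lambda),
\]
where $\ell$ now denotes the left creation operators. We recall some facts from \cite{Shl97}. The vacuum state $\vphi$ is faithful. The Polish group $\cG=L^0(\Lambda,m;\T)$ acts continuously by the $\vphi$-preserving automorphisms $\alpha_g(c(\xi))=c(g\xi)$. The modular group is $\sigma_t=\alpha_{U_t}$, where $U_t(s)=e^{its}$. The subalgebra $M_S$ generated by $c(L^2(S))$ is free from $M_{\Lambda\setminus S}$, and the expectation $E_S$ onto it is the second quantization of $1_S$. The only eigenvectors of $\Delta$ are the multiples of $\Omega$. The factor $M$ is full and of type $\mathrm{III}_1$ (see \cite{Ued11a}).

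Let $\Pi_n$ be the projection onto $\cH^{\otimes n}$. We say $x\in M$ has \emph{degree} $n$ if $x\Omega\in\cH^{\otimes n}$, and we then put $x^{[j]}=\Pi_jx\Pi_{n-j}$. Since $\Lambda$ is compact, the Tomita operator $S_\vphi$ is bounded and invertible on each $\cH^{\otimes n}$. The Wick formula therefore gives the following facts, which also hold in $\Mat_k\otimes M$.
\begin{enumerate}[label=(W\arabic*)]
\item Every vector in $\cH^{\otimes n}$ is $x\Omega$ for some $x\in M$. The map $x\Omega\mapsto x^{[j]}$ is given by $\xi\otimes\eta\mapsto|\xi\rangle\langle S_\vphi\eta|$, and is a bijection onto the Hilbert--Schmidt operators $\cH^{\otimes(n-j)}\to\cH^{\otimes j}$.
\item If $x$ has degree $j+k$ and $y$ has degree $k+l$, then the component $z$ of $xy$ of degree $j+l$ satisfies $z^{[j]}=x^{[j]}y^{[k]}$.
\end{enumerate}

\begin{lem}\label{lem:G}
The subgroup $\{U_t\}$ is dense in $\cG$. For $0<r<1$ there is a sequence $(t_k)$ with $\Delta^{it_k}\to\sum_nr^n\Pi_n$ weakly. Every continuous homomorphism from $\cG$ to a Lie group is trivial.
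\end{lem}
\begin{proof}
Density follows from the Kronecker property. Since $m$ is atomless, the constant $r$ is a weak$^*$ limit of elements of $\cG$, and hence of the $U_t$. This gives the second statement. A Lie group has no small subgroups, so a continuous homomorphism kills $L^0(S;\T)$ whenever $m(S)$ is small. These subgroups generate $\cG$.
\end{proof}

The next proposition is our main tool. Its number operator is borrowed from Tsirelson's spectral sets \cite{Tsi04}, and is related to Solecki's description of the unitary representations of $\cG$ \cite{Sol14}.

\begin{prop}\label{prop:module}
Let $M$ act normally on a separable Hilbert space $X$, and let $(W_t)$ be a strongly continuous unitary group on $X$ implementing $\sigma$. Suppose that whenever $U_{t_n}\to1$ in $\cG$, there are $\zeta_n\in\T$ with $\zeta_nW_{t_n}\to1$ strongly. Then $X\cong L^2(M)\otimes K$ as an $M$-module, with $W_t=\Delta^{it}\otimes w_t$ for a unitary group $(w_t)$ on $K$.
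\end{prop}
\begin{proof}
For Borel $S\subset\Lambda$, put $g_S=1-2\cdot1_S$ and $G_S=\{g_T\colon T\subset S\}$, and let $G=G_\Lambda$.

\emph{Step 1: a representation of $G$.} By hypothesis, $U_t\mapsto\T W_t$ extends to a continuous homomorphism $\bar\pi\colon\cG\to U(X)/\T$. Each representative of $\bar\pi(g)$ is a strong limit of scalar multiples of the $W_t$. So it implements $\alpha_g$, and all these representatives commute with each other and with $W$.

Fix a unit vector $\eta_0\in X$. There is $\delta>0$ such that, for $m(S)<\delta$, the class $\bar\pi(g_S)$ has a unique self-adjoint representative $\pi(g_S)$ with $\|\pi(g_S)\eta_0-\eta_0\|<\frac12$. For such $S$ and $g,g'\in G_S$, we have $\pi(g)\pi(g')=\pm\pi(gg')$, and evaluating at $\eta_0$ rules out the minus sign. The same normalization shows that $\pi$ is continuous on $G_S$. As $G$ is a finite direct product of such groups, we obtain a continuous unitary representation $\pi$ of $G$ which implements $\alpha$ and commutes with $W$.

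Let $F_S$ be the projection onto the $G_S$-invariant vectors. Then $F_SF_T=F_{S\cup T}$, and $F_S\to1$ strongly as $m(S)\to0$. There is a sequence in $G_S$ converging weak$^*$ to $1_{\Lambda\setminus S}$, along which $\alpha_g\to E_{\Lambda\setminus S}$ pointwise weakly. Hence
\begin{equation}\label{eq:compress}
F_SxF_S=E_{\Lambda\setminus S}(x)F_S,\qquad x\in M .
\end{equation}
For the same reason, if $Y$ is any representation of $G$, then the projection onto the $G_S$-invariant vectors of $L^2(M)\otimes Y$ is $e_{\Lambda\setminus S}\otimes F_S$. Here $e_T$ is the projection onto $L^2(M_T)$.

\emph{Step 2: a number operator.} Let $\cP_n$ be nested partitions of $\Lambda$ into $2^n$ cells of equal measure. The operators $\cN_n=\sum_{I\in\cP_n}(1-F_I)$ commute, increase, and have integer spectrum. Let $\cN$ be their supremum, with values in $\{0,1,\ldots,\infty\}$. Form a random set $S$ by keeping each cell of $\cP_n$ independently with probability $\varepsilon$. The expected value of $F_S$ is $(1-\varepsilon)^{\cN_n}$, and $m(S)\leq\sqrt\varepsilon$ with probability at least $1-\sqrt\varepsilon$. So $(1-\varepsilon)^{\cN_n}\to1$ weakly as $\varepsilon\to0$, uniformly in $n$. Thus $\cN$ is finite. Let $k$ be its least eigenvalue, and let $R$ be the projection onto the corresponding eigenspace.

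\emph{Step 3: $RxR=\vphi(x)R$ for all $x\in M$.} Let $S$ be a finite union of cells, $T=\Lambda\setminus S$, and $Y=F_SX$. Let $H'\subset L^2(M_S*M_T)$ be the closed span of the reduced words whose last letter lies in $M_S$. By \eqref{eq:compress} and freeness, the map $a\Omega\otimes y\mapsto ay$ gives a $G$-equivariant identification
\[
\overline{MY}=Y\oplus(H'\otimes Y).
\]
For large $n$, we have on $H'\otimes Y$
\[
\cN_n=\sum_{I\subset S}(1-e_{\Lambda\setminus I})\otimes1+\sum_{I\subset T}(1-e_{\Lambda\setminus I}\otimes F_I)\ \geq\ 1+1\otimes\cN_n .
\]
So $\cN\geq k+1$ there, and $R$ vanishes on $H'\otimes Y$. It follows that $RxF_S=RE_T(x)F_S$. Since $F_S$ commutes with $R$ and $M_T$, this identity and the adjoint of the one for $x^*$ give
\[
RxR\,F_S=RE_T(x)R\,F_S=F_S\,RxR .
\]
Thus $RxR$ is block diagonal for the joint eigenspaces of $\{F_I\colon I\in\cP_n\}$ in $RX$. Each of these eigenspaces lies under $F_{\Lambda\setminus T}$ for a union $T$ of at most $k$ cells. Therefore
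\[
\|RxR-\vphi(x)R\|\leq\sup\{\|E_T(x)-\vphi(x)\|\colon m(T)\leq k2^{-n}\}.
\]
If $x$ is a $*$-polynomial in the $c(\xi)$, the right side tends to $0$ by the Wick formula. The general case follows by normality.

By Step 3, $\overline{MRX}\cong L^2(M)\otimes RX$, and $W_t$ acts on it as $\Delta^{it}\otimes W_tR$. The orthogonal complement is invariant under $M$, $W$, and $\pi$, and $\cN\geq k+1$ on it. We repeat the argument there. Since $\cN$ is finite, the resulting summands exhaust $X$.
\end{proof}

\begin{cor}\label{cor:state}
Let $\psi$ be a faithful normal state on $M$ and $u_t=[D\psi:D\vphi]_t$. Suppose that whenever $U_{t_n}\to1$, there are $\zeta_n\in\T$ with $\zeta_nu_{t_n}\to1$ strongly. Then there are a character $\chi$ of $\R$ and isometries $v_1,\ldots,v_n\in M$ such that
\[
\sum_av_av_a^*=1\qquad\text{and}\qquad u_t\sigma_t(v_a)=\chi(t)v_a .
\]
The isomorphism $\theta\colon M\to\Mat_n\otimes M$, $\theta(x)=\sum_{a,b}e_{ab}\otimes v_a^*xv_b$, carries $\sigma^\psi$ to $\id\otimes\sigma$ and $\psi$ to $\tr\otimes\vphi$.
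\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:module} to $X=L^2(M)$ and $W_t=Ju_t\Delta^{it}J$. Let $Z\colon L^2(M)\otimes K\to L^2(M)$ be the resulting unitary. Then $JZ(1\otimes B(K))Z^*J$ is a $\psi$-invariant subfactor of $M$ on which $\sigma_t^\psi$ is induced by $\Ad w_t$. The modular group of a state on a type $\mathrm I$ factor is implemented by a trace class operator, so $K$ has an orthonormal basis $(\kappa_a)$ of eigenvectors for $w$.

Write $Z(\,\cdot\otimes\kappa_a)=Jv_aJ$ with $v_a\in M$. The $v_a$ are isometries with $\sum_av_av_a^*=1$, and $u_t\sigma_t(v_a)=\chi_a(t)v_a$ for characters $\chi_a$. If $U_{t_n}\to1$, then $\zeta_n\chi_a(t_n)\to1$ for every $a$. So $\chi_a\bar\chi_b$ extends continuously to $\cG$, and is trivial by Lemma~\ref{lem:G}. Hence the matrix units $v_av_b^*$ lie in the finite algebra $M^\psi$, and there are only finitely many. The claim about $\sigma^\psi$ is a direct computation, and a state on a factor is determined by its modular group.
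\end{proof}

We use the standard theory of finite index endomorphisms and their conjugates \cite{Lon94,LR97}. Part (a) below has a commutative precedent in the description of the factors of Gaussian--Kronecker systems \cite{LPT00}.

\begin{thm}[Theorem~\ref{C}]\label{thm:FAW}
Write $M=M_S*M_{\Lambda\setminus S}$ for a Borel set $S\subset\Lambda$.
\begin{enumerate}[label=(\alph*)]
\item Every $\vphi$-invariant subalgebra $N\leq M$ comes from a pointed covering.
\item The assignment $u\mapsto\gamma_u$ is an equivalence from the tensor category of measurable maps $\Lambda\to U(n)$, $n\geq1$, with constant intertwiners, onto the category of finite index endomorphisms of $M$.
\item Every finite index subfactor $N\leq M$ is isomorphic to $Q_1*_DQ_2$ for a covering with $\dim K<\infty$. If $N$ is irreducible, then $[M:N]$ is an integer.
\end{enumerate}
\end{thm}
\begin{proof}
\textbf{(a):} By Lemma~\ref{lem:G}, $N$ is $\cG$-invariant and $e_N$ commutes with each $\Pi_n$. By (W1) and (W2), the set
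\[
\cK_j=\{y^{[j]}\colon y\in N\text{ of degree }2j\}
\]
is a $*$-algebra of compact operators on $\cH^{\otimes j}$, and $\cK_j\otimes1$ preserves $L_n=\Pi_nL^2(N)$ for $n\geq j$. It contains $x^{[j]}(x^{[j]})^*$ for every $x\in N$ of degree $n$. So $L_n\subset\cH_j\otimes\cH^{\otimes(n-j)}$, where $\cH_j$ is the essential subspace of $\cK_j$.

The commutant of $\cK_j$ on $\cH_j$ is a product of matrix algebras, and it is normalized by $g^{\otimes j}$ for $g\in\cG$. Since $\cG$ is connected, it preserves each summand, and it acts trivially there by Lemma~\ref{lem:G}. So the restriction of $g^{\otimes j}$ to $\cH_j$ lies in the strong closure of $\cK_j$. Thus $L_n$ is invariant under $g^{\otimes j}\otimes1$ for all $j$ and $g$, and hence under the action of $g$ on any single leg. Taking $g=1-2\cdot1_S$ shows that $N$ is graded. Now apply Theorem~\ref{thm:graded}.

\medskip\noindent\textbf{(b):} We first construct $\gamma_u$. Since $u$ is unitary, the operators
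\[
L(\xi)=\sum_{a,b}e_{ab}\otimes\ell(u_{ab}\xi),\qquad L(\bar\xi)=\sum_{a,b}e_{ba}\otimes\ell(\overline{u_{ab}\xi})
\]
satisfy $L(\eta)^*L(\eta')=\langle\eta',\eta\rangle$ for $\eta,\eta'\in\cH$, and their adjoints vanish on $\C^n\otimes\Omega$. So the elements $\gamma_u(c(\xi))$ have the same $*$-moments under $\tr\otimes\vphi$ as the $c(\xi)$ have under $\vphi$. Hence $\gamma_u$ extends to a normal embedding.

Clearly $(\id\otimes\gamma_{u'})\gamma_u=\gamma_{u\otimes u'}$, and constant intertwiners of $u$ and $u'$ intertwine $\gamma_u$ and $\gamma_{u'}$. The usual solutions of the conjugate equations for $u$ and $\bar u$ then show that $\gamma_u$ has finite index. The space of all intertwiners from $\gamma_u$ to $\gamma_{u'}$ is therefore finite dimensional. It is invariant under $\id\otimes\sigma$, so it is spanned by eigenvectors, which are scalar matrices. Such a matrix $T$ satisfies $Tu=u'T$ almost everywhere. In particular, $\gamma_u$ has statistical dimension $n$.

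It remains to show that each irreducible finite index endomorphism $\gamma$ is equivalent to some $\gamma_u$. Let $E$ be the expectation onto $\gamma(M)$, let $\psi=\vphi\circ\gamma^{-1}\circ E$, and let $u_t=[D\psi:D\vphi]_t$. Then
\[
\Ad u_t\circ\sigma_t\circ\gamma=\sigma_t^\psi\circ\gamma=\gamma\circ\sigma_t .
\]
Suppose $U_{t_n}\to1$, and let $\mathcal U$ be a free ultrafilter. We have $\vphi\circ\Ad u_t^*=\vphi\circ\sigma^\psi_{-t}$ and $\psi\circ\Ad u_t=\psi\circ\sigma_{-t}$. Hence multiplication by $(u_{t_n})$ on either side preserves the bounded $*$-strongly null sequences. So $(u_{t_n})$ defines a unitary in the Ocneanu ultrapower $M^{\mathcal U}$, and it commutes with $\gamma(M)$. By \cite[Theorem A]{BMO20}, an irreducible co-amenable subfactor with expectation of a full factor has trivial relative commutant in the ultrapower. This applies to finite index subfactors, so $(u_{t_n})$ is a scalar in $M^{\mathcal U}$ for every $\mathcal U$.

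Thus Corollary~\ref{cor:state} applies, and $\theta\gamma\colon M\to\Mat_n\otimes M$ intertwines $\sigma$ with $\id\otimes\sigma$. The bounded operators $T_{ab}\colon\xi\mapsto\theta\gamma(c(\xi))_{ab}\,\Omega$ intertwine $U_t$ with $\Delta^{it}$. By Lemma~\ref{lem:G}, they take values in $\cH$ and commute with $\cG$. The constant functions in $\cG$ force their ranges into $L^2(\Lambda)$, and so $T_{ab}$ is multiplication by some $u_{ab}\in L^\infty(\Lambda)$. The normal map $(\id\otimes\vphi)\theta\gamma$ is $\sigma$-invariant, so it equals $\vphi(\,\cdot\,)1$ by the mean ergodic theorem. Evaluating it at $c(\xi)^*c(\xi)$ gives $u^*u=1$ almost everywhere. Hence $\theta\gamma=\gamma_u$.

\medskip\noindent\textbf{(c):} Let $\iota\colon M\to\widehat M$ be the basic construction. The factors are of type $\mathrm{III}$, so $\widehat M\cong N$. By (b), $\iota$ has a conjugate $\bar\iota\colon\widehat M\to\Mat_n\otimes M$ with $\bar\iota\iota=\gamma_u$. If $N$ is irreducible, then $[M:N]$ is the dimension of $\gamma_u$, which is $n$.

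The conjugate equations provide $d_1,\ldots,d_n\in\widehat M$ with
\[
\widehat M=\sum_a\iota(M)d_a,\qquad d_a\,\iota(x)=\sum_b\iota(\gamma_u(x)_{ab})\,d_b\quad(x\in M).
\]
Applying $\bar\iota$ shows that the column $(\bar\iota(d_a))_a$ intertwines $\gamma_u$ and $\gamma_{u\otimes u}$. So $\bar\iota(d_a)\in\Mat_n\otimes1$ by (b). Since $(\id\otimes\vphi)\gamma_u=\vphi(\,\cdot\,)1$, these elements span the algebra $B=\bar\iota(\widehat M)\cap(\Mat_n\otimes1)$. Write $M_1=M_S$ and $M_2=M_{\Lambda\setminus S}$. By the displayed relation, the span of $\gamma_u(M_i)B$ is a $*$-subalgebra of $\Mat_n\otimes M_i$. It is invariant under $\id\otimes\sigma$, and $\id\otimes\vphi$ maps it onto $B$. These two algebras generate $\bar\iota(\widehat M)$. Compressing their closures by an abelian projection of $B$ with central support $1$ gives the required covering.
\end{proof}

\begin{thm}[Theorem~\ref{D}]\label{thm:indecomposable}
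The fixed point algebra $N$ of $\alpha_{-1}$ is a subfactor of $M$ of index two. It has no decomposition $(N,\psi)=(N_1,\psi_1)*(N_2,\psi_2)$ with $\psi$ a faithful normal state and $N_1,N_2\neq\C$.
\end{thm}
\begin{proof}
Since $M^\vphi=\C$, the state-preserving automorphism $\alpha_{-1}$ is outer. So $N$ is a subfactor of index two. Its state $\vphi|_N$ has trivial centralizer and uncountable modular spectrum, so $N$ is of type $\mathrm{III}_1$. Suppose that a decomposition as in the statement exists.

\emph{Step 1: locating $\psi$.} The factor $N$ is full by \cite[Theorem 4.1]{Ued11a}. Ueda's computation of the $\tau$-invariant of a free product \cite{Ued11b} says that $\sigma^\psi_{t_n}\to\id$ in $\operatorname{Aut}(N)$ as soon as this convergence holds in $\operatorname{Out}(N)$. Extend $\psi$ to $M$ by $\psi\circ E_N$, so that $u_t=[D\psi:D\vphi]_t$ lies in $N$. If $U_{t_n}\to1$, then $\sigma_{t_n}\to\id$ on $N$, and hence $\sigma^\psi_{t_n}\to\id$ on $N$. So $\Ad u_{t_n}\to\id$ on $N$, and by fullness $u_{t_n}$ is asymptotically scalar \cite{Con74}. Thus Corollary~\ref{cor:state} applies.

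If $v\in M$ satisfies $u_t\sigma_t(v)=\chi(t)v$, then each $v_a^*v$ lies in $M^\vphi=\C$. So the $v_a$ form an orthonormal basis of the space of such $v$. This space is $\alpha_{-1}$-invariant, so we may choose each $v_a$ to be even or odd. From now on we identify $N$ with $\theta(N)$. It consists of the matrices in $\Mat_n\otimes M$ whose $(a,b)$ entry is even when $v_a$ and $v_b$ have the same parity, and odd otherwise. Moreover $\psi=\tr\otimes\vphi$.

\emph{Step 2: degrees.} On each word space of $N_1*N_2$, the operator $\Delta_\psi^{it}$ is the tensor product of its restrictions to the letters. The same holds for the weak limit in Lemma~\ref{lem:G}. So each $L^2(N_i)$ is spanned by homogeneous elements, and the degree of a reduced word in homogeneous letters is the sum of their degrees.

The algebra $B=N\cap(\Mat_n\otimes1)$ of elements of degree zero is finite dimensional. So $N_1$ and $N_2$ cannot both contain non-zero centered elements of degree zero. Say $N_2$ contains none. Then $B\subset N_1$.

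Let $p_0,p_1\in B$ be the diagonal projections corresponding to the even and the odd $v_a$. Take a non-zero $y\in N_2$ of some degree $k\geq1$. If $p_0$ and $p_1$ were both non-zero, freeness would give $p_0yp_0\neq0$ and $p_0yp_1\neq0$. Then $k$ would be both even and odd. So $B=\Mat_n$, and $N$ consists of all matrices with even entries. In particular, $N$ has only even degrees, and it is generated by $B$ and its elements of degree two.

\emph{Step 3: elements of degree two.} Let $\cK_i=\{y^{[1]}\colon y\in N_i\text{ of degree two}\}$, a self-adjoint space of operators on $\C^n\otimes\cH$. If $\cK_2=0$, then by Step 2 every element of degree two lies in $N_1$, and so $N_1=N$. This is impossible, so $\cK_2\neq0$. Let $q$ be the projection onto the closed span of the ranges of the elements of $\cK_2$.

For $y,y'\in N_2$ of degree two and $d\in B$ with $\tr(d)=0$, the reduced word $y'^*dy$ has degree four. By (W2), $(y'^{[1]})^*(d\otimes1)y^{[1]}=0$. Hence
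\[
q(d\otimes1)q=\tr(d)q,\qquad d\in\Mat_n .
\]
The projection $q$ commutes with $1\otimes\Delta^{it}$, and $\log\Delta$ has simple spectrum on $\cH\cong L^2(\Lambda\cup-\Lambda)$. So $q$ is a non-zero measurable field of projections in $\Mat_n$. The last identity then exhibits $\tr$ as a vector state on $\C^n$, which forces $n=1$.

Now $B=\C$, and the argument above also gives $\cK_1\neq0$. By Step 2, each element of degree two is a sum of one from $N_1$ and one from $N_2$. So by (W1), $\cK_1+\cK_2$ is the space of all Hilbert--Schmidt operators on $\cH$. On the other hand, a product of elements of degree two from $N_1$ and $N_2$ has degree four, so $\cK_1\cK_2=0$ by (W2). Thus $q\neq0,1$, and $q$ commutes with every Hilbert--Schmidt operator on $\cH$. This is a contradiction.
\end{proof}

\begin{rem}
The crossed product $M\rtimes_{\alpha_{-1}}\Z/2\Z$ is the basic construction of $N\leq M$, so it is isomorphic to $N$. Hence the freely indecomposable factor $N$ also contains a free Araki--Woods factor with index two. Free decomposability therefore passes neither to finite index subfactors nor to finite index extensions.\hfill$\blacksquare$
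\end{rem}

\end{document}
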